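\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pn}{\mathbb{P}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Triangles: lines against pseudo-lines]{On the maximum number of triangles in $\Pn$: pseudo-lines give more than lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A \emph{pseudo-line} is a non-contractible simple closed curve of the real projective plane $\Pn$. An \emph{arrangement of $n$ pseudo-lines} is a family of $n$ such curves, any two of which have exactly one common point. If all the curves are straight, it is an \emph{arrangement of lines}. The common points are the \emph{vertices}, and the \emph{multiplicity} $k_v$ of a vertex $v$ is the number of curves through it. The arrangement is \emph{simple} if all multiplicities are $2$; we do not assume this.

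The vertices cut the curves of an arrangement $\A$ into \emph{segments}, and the curves cut the plane into \emph{polygons}. Let $p_3(\A)$ be the number of polygons that are triangles. We write $p_3(n)$ for its maximum over all arrangements of $n$ lines, and $\overline{p_3}(n)$ for its maximum over all arrangements of $n$ pseudo-lines.

The study of these numbers goes back to Gr\"unbaum \cite{Gru}. Confirming one of his conjectures, Roudneff \cite{Rou2} proved that
\begin{equation}\label{eq:Rou}
p_3(n)\leq \overline{p_3}(n)\leq n(n-1)/3\qquad\text{for } n\geq 9 .
\end{equation}
F\"uredi and Pal\'asti \cite{FuP} showed that $p_3(n)\geq n(n-3)/3$, so the open question concerns the linear term. For infinitely many even $n$, the bound \eqref{eq:Rou} is attained by pseudo-lines \cite{Har,Rou1} and by lines \cite{FoR,BBL}. For odd $n\geq 5$, a simple arrangement has at most $n(n-2)/3$ triangles \cite[Theorem 2.21]{Gru}, but multiple points can help. The sharp polynomial bounds for simple arrangements of pseudo-lines are due to Blanc \cite{Bla}.

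All these upper bounds hold for pseudo-lines, and one may ask whether straightness ever lowers the maximum. Bartholdi, Blanc and Loisel \cite{BBL} noted that no such case was known among simple arrangements. We know of none with multiple points either. In the affine plane, the recent enumerations of Parpalak and Utkin \cite{PU}, which allow multiple points, give equal maxima for lines and pseudo-lines for all even $n$ from $6$ to $14$. We prove that the two projective problems have different answers, already in the linear term.

\begin{theorem}\label{thm:main}
We have $p_3(n)<\overline{p_3}(n)$ for infinitely many $n$. More precisely, if $n=4^t(4^t+2)/3+1$ and $t\to\infty$, then
\[\overline{p_3}(n)-p_3(n)\geq n/18-o(n).\]
\end{theorem}

This is an immediate consequence of the next two results. The first improves \eqref{eq:Rou} for straight lines and every large odd $n$.

\begin{theorem}\label{thm:lines}
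If $n$ is odd, then $p_3(n)\leq n(n-3/2)/3+o(n)$.
\end{theorem}

The second shows that pseudo-lines violate this bound.

\begin{theorem}\label{thm:pseudo}
If $n=4^t(4^t+2)/3+1$, then $\overline{p_3}(n)\geq n(n-4/3)/3-O(\sqrt n)$.
\end{theorem}

The constant $3/2$ of Theorem \ref{thm:lines} is the best possible:

\begin{proposition}\label{prop:sharp}
If $n=28\cdot 2^t+3$ with $t\geq 0$, then $p_3(n)\geq \big(n(n-3/2)-5/2\big)/3$.
\end{proposition}

Multiple points are essential in Theorem \ref{thm:pseudo}. The question of \cite{BBL} restricted to simple arrangements remains open.

\bigskip

In Section \ref{sec:tokens} we prove the bound of Theorem \ref{thm:lines} for pseudo-lines, up to an error proportional to the number of pseudo-lines that are densely covered by multiple points. The parity argument there extends those of \cite{Gru,BBL,Bla}. In Section \ref{sec:lines} we show that straight arrangements have few such lines. The passage from triangular grids to a single cubic curve follows the method of Green and Tao \cite{GT}. Their structure theorem does not apply here, since our arrangements may have quadratically many vertices of multiplicity $2$. Section \ref{sec:constr} contains the constructions, which start from the doubling method of \cite{Har,Rou1,BBL,Bla}.

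\section{A bound for pseudo-lines}\label{sec:tokens}

The \emph{defect} of an arrangement $\A$ of $n$ pseudo-lines is
\[\delta=n(n-1)-3p_3(\A).\]
Theorem \ref{thm:lines} says that $\delta\geq n/2-o(n)$. In this section we assume that $n$ is large and that $\delta\leq n$. In particular, no vertex has multiplicity $n-1$ or $n$. All implied constants are absolute.

A vertex is \emph{simple}, \emph{triple} or \emph{big} if its multiplicity is $2$, $3$ or at least $4$. It is \emph{multiple} if it is not simple. A segment is \emph{shared}, \emph{plain} or \emph{unused} if it is a side of two triangles, one triangle or none.

\emph{A shared segment has a multiple end.} Otherwise, the two pseudo-lines crossing it at its ends would both contain the opposite vertices of both triangles. These two vertices would then coincide and have multiplicity $n-1$. A shared segment with a simple end $w$ is called a \emph{kite}. Its \emph{base} is the other pseudo-line through $w$.

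A \emph{half-segment} is a pair $(v,e)$, where $v$ is an end of the segment $e$. A \emph{flag} is a triple $(v,e,C)$, where $C$ is moreover one of the two polygons along $e$. Let $\tau_v$ be the number of triangles at $v$, and let $\nu_e\in\{0,1,2\}$ be the number of non-triangles along $e$. Since $\sum_v k_v(k_v-1)=n(n-1)$, we have
\begin{equation}\label{eq:delta}
\delta=\sum_v\big(k_v(k_v-1)-\tau_v\big),\qquad 4\delta=\sum_{(v,e)}2\,(k_v-3+\nu_e).
\end{equation}

\subsection*{Tokens and ladders}
We represent the positive terms of the second sum by tokens.
\begin{itemize}
\item A half-segment $(w,e)$ with $w$ simple and $e$ unused gives two \emph{cross tokens}. We put one on each of the two half-segments at $w$ that are transversal to $e$.
\item A flag $(v,e,C)$ with $v$ multiple and $C$ not a triangle carries a \emph{first token} and a \emph{second token}.
\item A flag $(v,e,C)$ with $v$ big carries, in addition, $k_v-3$ \emph{side tokens}.
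\end{itemize}
The only negative terms are a $-2$ for each kite, and we now pay for these. A kite $vw$ with $v$ big uses one side token from each of its two flags at $v$.

A kite $vw$ with $v$ triple starts two \emph{ladders}, one through each of its triangles. Put $x_0=w$ and $x_1=v$. Let $x_0x_1x_2$ be the chosen triangle and $qx_0x_1$ the other one. As long as $x_i$ is triple and the polygon beyond the segment $x_{i-1}x_i$ is a triangle, let $x_{i+1}$ be the third vertex of that triangle.

Each step is reversible, and the initial pair is the only one that begins with a simple vertex. So the process stops at some $x_j$ with $j\geq2$, and a ladder is determined by any three consecutive vertices. The vertices $q,x_0,x_2,\dots$ are consecutive on the base of the kite, and $q,x_1,x_3,\dots$ are consecutive on a second pseudo-line. We call these two pseudo-lines the \emph{rails}. Let $C$ be the polygon beyond $x_{j-1}x_j$. There are three ways to stop.
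\begin{itemize}
\item If $x_j$ is big, the ladder uses a side token of the flag formed by $x_j$, the segment $x_{j-1}x_j$ and the last triangle.
\item If $x_j$ is not big and $C$ is not a triangle, it uses the second token of $(x_{j-1},x_{j-1}x_j,C)$.
\item If $x_j$ is simple and $C$ is a triangle, then the third vertex of $C$ lies on both rails, and so is $q$. The ladder uses no token and is called \emph{closed}. It has visited every vertex of its rails other than $q$. Hence each rail has at most three simple vertices and no unused segment.
\end{itemize}
No token is used twice. If $c$ is the number of closed ladders, then
\begin{equation}\label{eq:left}
\text{exactly $4\delta+c$ tokens remain.}
\end{equation}
They include all cross tokens and all first tokens. A pseudo-line with at most three simple vertices is the base of at most six kites. So $c$ is at most $12$ times the number of such pseudo-lines, and $O(n)$ tokens remain.

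\begin{lemma}\label{lem:few}
We have $\sum_v(k_v-2)(k_v-3)=O(n)$. There are $O(n)$ kites, and $O(n)$ segments that have a multiple end and are not shared.
\end{lemma}

\begin{proof}
The first tokens give the last assertion. At least $k_v-4$ side tokens remain on each flag at a big vertex $v$, and all of them remain if the segment has two big ends. Hence $O(n)$ segments have two big ends, and all multiplicities are $O(\sqrt n)$. Consequently, every pseudo-line has at least a constant times $\sqrt n$ vertices.

Let $h_i$ be the number of simple vertices that lie on a kite and on exactly $i$ triangles. The cross tokens show that $h_2=O(n)$.

Let $w$ be simple, with exactly three triangles $xwv$, $vwv'$, $v'wy$. Then $v,v'$ are multiple and $wx,wy$ are plain. Suppose that none of $wx,wy,vx,v'y$ is a plain segment with a multiple end. Then $x,y$ are simple and $vx,v'y$ are shared. If $v$ were triple, $w,v,x$ would be a closed ladder with only three vertices on one rail, which is impossible. So $v$ is big, and likewise $v'$. In all cases, one of the triangles at $w$ has a side among the $O(n)$ segments already counted. Thus $h_3=O(n)$.

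Let $X$ be the union of the closed triangles that have a multiple vertex. Let $b$ be the number of segments lying on exactly one of them. These segments are plain. Such a segment either has a multiple end, or is a side $wx$ of a triangle $vwx$ in which $vw$ is plain or $w$ is counted by $h_2+h_3$. So $b=O(n)$. Since $\chi(X)\leq 1+b$, Euler's formula gives
\[2h_4-2\sum_{k_v\geq3}(k_v-3)\leq\sum_{v\in X}(6-\deg_X v)=6\chi(X)+2b\leq O(n).\]
By \eqref{eq:delta} and $\tau_v\leq 2k_v$,
\[\delta\geq\sum_{k_v\geq 3}k_v(k_v-3)-h_3-2h_4\geq\sum_v(k_v-2)(k_v-3)-O(n).\]
This proves the first assertion. It follows that $h_4=O(n)$, and so there are $O(n)$ kites.
\end{proof}

\begin{lemma}\label{lem:unused}
If $\A$ has $U$ unused segments, and $n_0$ of its pseudo-lines contain none, then $\delta\geq U-n_0/2$.
\end{lemma}

\begin{proof}
Each end of an unused segment gives two cross tokens or two first tokens, so $4\delta+c\geq4U$. Let $\ell$ be a pseudo-line with $d$ segments. In a closed ladder with rail $\ell$, all but two of these segments have the form $x_{i-1}x_{i+1}$. A given segment has this form in at most four ladders. As $d$ is large, $4d/(d-2)<5$, so $\ell$ is a rail of at most four closed ladders. Hence $2c\leq 4n_0$.
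\end{proof}

We say that a pseudo-line is \emph{dense} if it does not contain six consecutive simple vertices.

\begin{proposition}\label{prop:dense}
If $n$ is odd and $\A$ has $h$ dense pseudo-lines, then $\delta\geq n/2-O(h)$.
\end{proposition}

\begin{proof}
We give two of the remaining tokens to every pseudo-line that is not dense, with $O(h)$ failures in total. Since $c\leq 12h$, the result then follows from \eqref{eq:left}.

\medskip
1. \emph{Served pseudo-lines.} Say that $\ell$ is \emph{served} if it has a simple vertex at which a transversal segment is unused, and whose two neighbours on $\ell$ are simple. A served pseudo-line takes two cross tokens lying on it at such a vertex.

If all vertices of $\ell$ are simple, then $\ell$ is served. Indeed, going round a neighbourhood of $\ell$ we meet a cyclic sequence of $2(n-1)$ polygons. No segment of $\ell$ is shared, so two opposite terms are never both triangles. If no transversal segment were unused, triangles and non-triangles would therefore alternate. As $n-1$ is even, opposite terms would then be of the same kind, a contradiction.

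\medskip
2. \emph{The other pseudo-lines.} Let $\ell$ be neither dense nor served. Choose on $\ell$ a maximal sequence of consecutive simple vertices, of length at least six. We seek one token for each of its two \emph{ends}. At a given end, let $a,w,x,x'$ be consecutive vertices of $\ell$, with $a$ multiple and the others simple.

\begin{itemize}
\item[(A)] Suppose that $aw$ is not shared. Take a cross token on $(w,wx)$ if there is one. Otherwise take a first token on $(a,aw)$.
\end{itemize}

Suppose now that $aw$ is shared, with triangles $awv$ and $awy$. No transversal segment at $x$ is unused, and neither $wx$ nor $xx'$ is shared. It follows that $wx$ is not unused. So it is plain, and we may assume that $vwx$ is a triangle. Then $v$ is multiple and $wy$ is plain. The segment $vx$ is also plain: if it were shared, the opposite segment at $x$ would be unused.

\begin{itemize}
\item[(B)] If $v$ is big, take the second token on $(v,vx)$.
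\item[(C)] If $v$ is triple and $y$ is multiple, take the first token on $(y,yw)$.
\item[(D)] Suppose that $v$ is triple and $y$ is simple. If $k_a\geq5$, take one of the side tokens remaining on $(a,aw)$; there are at least two. If $k_a=4$ and $ay$ is plain, take the side token on $(a,ay)$ whose polygon is not a triangle.
\item[(E)] In the remaining case, $v$ is triple, $y$ is simple, and either $k_a=3$, or $k_a=4$ and $ay$ is shared. We send a \emph{walker} to find a token.
\end{itemize}

All the tokens taken so far are available and distinct, since each one determines the rule and the end that took it. Note that (A) and (C) are told apart by the vertex following $w$ on the segment's pseudo-line, which is simple in (A) and multiple in (C).

\medskip
3. \emph{Positions of a walker.} A \emph{position} is a triple vertex $p$ with a cyclic numbering $p_0,\dots,p_5$ of its neighbours, subject to the following conditions. Let $C_i$ be the polygon between $pp_i$ and $pp_{i+1}$. We require that $C_0$ is a triangle, that $p_1$ is multiple, and that $C_4$ is not a triangle. Let $\sigma$ be the pseudo-line through $p_0,p,p_3$. Let $\sigma'$ be the pseudo-line carrying the side of $C_1$ at $p_1$ other than $pp_1$. We also require:
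\begin{itemize}
\item[$(*)$] the closed arc of $\sigma$ going from $p$ through $p_0$ to $\sigma\cap\sigma'$ contains at most three simple vertices.
\end{itemize}

An end of type (E), or of type (C) with $a$ triple, defines a position by
\[p=v,\qquad p_0=w,\qquad p_1=a,\qquad p_5=x.\]
Indeed, $\sigma\cap\sigma'$ is $y$ if $k_a=3$. It is the vertex after $y$ on $\sigma$ if $k_a=4$ and $ay$ is a kite. The walker of an end of type (E) starts at the position of that end.

\medskip
4. \emph{Moves.} At a position, write $z=p_2$, $u=p_3$, $t=p_4$ and $F=(p,pt,C_4)$. The walker follows the first rule that applies.

\begin{itemize}
\item[(i)] If no ladder has used the second token of $F$, take it.
\end{itemize}
From now on a ladder finishes with $u,p,t$. So $C_2$ and $C_3$ are triangles and $u$ is not big. If $u$ is triple, the ladder comes from $z$, so $z$ is not big.
\begin{itemize}
\item[(ii)] If the first token of $F$ was not taken in Step 2, take it.
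\item[(iii)] If it was taken by an end of type (C), that end has $w=t$ and $a=u$, and $u$ is triple. Move to the position of that end.
\end{itemize}
From now on the token was taken by rule (A). So $t$ and the next vertex beyond it are simple, and no transversal segment at $t$ is unused. Hence $ut$ is plain, for otherwise the opposite segment at $t$ would be unused.
\begin{itemize}
\item[(iv)] If $C_1$ is not a triangle, take the first token of $(p,pp_1,C_1)$.
\item[(v)] If $z$ is simple, the walker is \emph{lost}.
\item[(vi)] If $u$ is triple, then so is $z$. Move to the position at $u$ whose neighbours numbered $0,1,5$ are $p,z,t$. The pseudo-lines $\sigma$ and $\sigma'$ do not change, so $(*)$ still holds.
\item[(vii)] Now $u$ is simple and $z$ is multiple. If $zu$ is plain, the segment opposite to $up$ at $u$ is unused. Take a cross token on $(u,uz)$.
\item[(viii)] Otherwise $zu$ is shared. Let $zuy$ be its second triangle, so that $y\in\sigma$ and $uy$ is plain. If $k_z\geq5$, take a remaining side token on $(z,zu)$. If $k_z=4$ and $zy$ is not a kite, take the side token of $(z,zy,zuy)$. In the other cases the walker is \emph{lost}.
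\end{itemize}

A position with $p_0$ triple can only be reached by (vi), from one position. A position with $p_0$ simple belongs to at most one end. It is the start of a walk if that end has type (E), and can be reached by (iii) from one position if it has type (C). Therefore the walks are finite and pairwise disjoint.

\medskip
5. \emph{No token is taken twice.} The rule and the token determine the position, so we only have to compare different rules.

Second tokens at triple vertices are taken only by ladders and by (i). The token of (iv) lies on a segment with two multiple ends, so it was not taken in Step 2. If another walker took it by (ii), that walker's neighbour number $1$ would be $t$, which is simple; this is not allowed. The token of (vii) points towards a multiple vertex, unlike the cross tokens of Steps 1 and 2.

In (viii) with $k_z\geq5$, rule (D) has taken at most one of the side tokens that remained. If $k_z=4$, the token lies on the side of a triangle, so (D) has not taken it. A ladder using it would finish with $u,y,z$. As $u$ is simple, $uy$ would be a kite, whereas it is plain.

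\medskip
6. \emph{Few walkers are lost.} In case (v), $\sigma'$ is the base of the kite $pz$ and passes through $u$. In case (viii), $\sigma'$ passes through $y$ if $k_z=3$, and through the vertex after $y$ on $\sigma$ if $k_z=4$. In all cases the arc of $(*)$ contains all vertices of $\sigma$ but at most two. So $\sigma$ has at most five simple vertices, and it is dense.

The walker arrived on $\sigma$ at a position whose $p_0$ is one of these simple vertices, and there are at most $20$ such positions. Hence at most $20h$ walkers are lost.
\end{proof}

\section{A new bound for lines -- Proof of Theorem \ref{thm:lines}}\label{sec:lines}

If $\delta>n/2$ there is nothing to prove. So Theorem \ref{thm:lines} follows from Proposition \ref{prop:dense} and the next statement.

\begin{proposition}\label{prop:straight}
Let $\varepsilon>0$. If $n$ is large enough, an arrangement of $n$ lines with $\delta\leq n/2$ has fewer than $\varepsilon n$ dense lines.
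\end{proposition}

We regard the lines of $\A$ as points of the dual plane, and use the following classical facts (see \cite[Sections 2 and 4]{GT}).
\begin{itemize}
\item \emph{Chasles' theorem.} If two triples of lines meet in nine distinct points, a cubic through eight of these points contains the ninth.
\item The smooth real points of an irreducible real cubic form a group, in which three points, counted with multiplicity, are collinear exactly when their sum is $0$. This group is $\R$, $\R\times\Z/2$, $\R/\Z$ or $\R/\Z\times\Z/2$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
Suppose that at least $\varepsilon n$ lines are dense. By Lemma \ref{lem:few}, we can fix $r=r(\varepsilon)\geq 2$ so that at most $\varepsilon n/4$ lines contain a vertex of multiplicity greater than $2r$. From now on the implied constants may depend on $\varepsilon$.

\medskip
1. \emph{Grids.} A triple vertex is \emph{regular} if it lies on six triangles and its six neighbours are triple. It is \emph{deep} if all vertices within graph distance $3r$ of it are regular. Around a deep vertex we see the triangular lattice: three families of lines $A_i,B_j,C_k$, concurrent when $i+j+k=0$. The lines within distance $r$ are distinct, because every line has many more than $r$ vertices.

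By Lemma \ref{lem:few}, the multiple vertices that are not regular have total multiplicity $O(n)$. The same then holds for those that are not deep. On a dense line, every maximal sequence of simple vertices has length at most five and is adjacent to such a vertex. So there is a set $G$ of at least $\varepsilon n/2$ lines, each having $O(1)$ vertices that are not deep and no vertex of multiplicity greater than $2r$. The deep vertices of a line $\ell\in G$ form $O(1)$ \emph{runs} of consecutive vertices. All but $O(1)$ lines cross $\ell$ in these runs.

To a regular vertex we associate nine lines: the three through it and the six sides of the hexagon around it. Each triple of alternate corners of the hexagon meets each of the nine lines once. By Chasles' theorem, a cubic containing eight of the nine lines contains all of them.

Two adjacent regular vertices share seven of their lines. As a cubic passes through any nine points, some cubic contains all eleven lines. A regular vertex that forms a triangle with these two adds only one line, which therefore lies on the same cubic. By induction, for each run there is a cubic containing every line that passes within distance $r$ of the run.

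\medskip
2. \emph{The cubic of a run of length at least $n^{2/3}$ on $\ell\in G$ is irreducible.} Otherwise it is the union of a real line $\Lambda$ and a conic $Q$. A line of the dual plane contains $O(\sqrt n)$ elements of $\A$, by Lemma \ref{lem:few}. Let $A_{-r},\dots,A_r$ be the lines that are parallel to $\ell=A_0$ in the lattice.

On each $A_i$ we can thus find a vertex, near the run, whose other two lines lie on no linear component of the cubic. So $Q$ is irreducible and contains these two points, and it cannot contain the collinear point $A_i$. Hence all the $A_i$ lie on $\Lambda$. This gives a vertex of multiplicity at least $2r+1$ on $\ell$, a contradiction.

\medskip
3. \emph{One cubic suffices.} Applying Step 2 to one line of $G$, we cover all but $O(n^{2/3})$ lines of $\A$ by $O(1)$ irreducible cubics. By B\'ezout's theorem, two of these have at most nine common points. So some $\ell'\in G$ lies on at most one of them.

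The cubic of a run of length at least $n^{3/4}$ on $\ell'$ has more than nine points in common with one of the covering cubics, and so is equal to it. It also contains $\ell'$. So all these runs have the same cubic $\Gamma$. Let $P$ be the set of lines of $\A$ that are smooth points of $\Gamma$. Then $|P|=n-o(n)$.

\medskip
4. \emph{The group of $\Gamma$ is compact.} For $a\in G\cap P$, almost every line crosses $a$ at a triple vertex. So the map $b\mapsto -a-b$ sends all but $o(n)$ elements of $P$ into $P$. The same then holds for the translation by $a-a'$, for $a,a'\in G\cap P$.

Suppose that the group is $\R$ or $\R\times\Z/2$. One component contains at least $\varepsilon n/5$ points of $G\cap P$. Let $a'$ and $a$ be the smallest and the largest of them. Those in $[a',a)$ lie in distinct orbits of the translation. Each of these orbits has a last element in $P$, which is sent out of $P$. This is a contradiction.

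Thus the smooth real points of $\Gamma$ form a circle $\Gamma_0\simeq\R/\Z$ and possibly an oval $\Gamma_1$. Put $P_i=P\cap\Gamma_i$.

\medskip
5. \emph{We have $|P_0|\geq n/2-o(n)$.} For a pair of lines, let $\kappa$ be the number of triangles with a side on each. We have $\kappa\leq2$, except for $O(n)$ pairs that cross at the simple end of a kite, where $\kappa\leq4$. The sum of $\kappa$ over all pairs is $n(n-1)-\delta$. So its sum over any set $\Pi$ of pairs is $2|\Pi|+O(n)$.

The points of $P_1$ are in convex position. The corresponding lines therefore form a cyclic arrangement, which has $O(n)$ triangles. Also, only $o(n^2)$ triangles have a side outside $P$. Summing $\kappa$ over the pairs in $P_1$, we find at least $|P_1|^2-o(n^2)$ triangles with two sides in $P_1$ and one in $P_0$. Each of them is counted twice in the sum over $P_0\times P_1$. Hence $|P_1|^2\leq|P_0||P_1|+o(n^2)$, which proves the claim.

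\medskip
6. \emph{Unused segments.} A line of the dual plane is a point of the plane of $\A$. Let $S$ be $\Gamma_1$ if it exists, and $\Gamma_0$ otherwise. The tangent at $s\in S$ meets $\Gamma$ again at $-2s$, and $s\mapsto-2s$ is a two-sheeted covering $S\to\Gamma_0$.

If $s$ is not a flex, a small rotation of this tangent about $-2s$, in the appropriate direction, gives a line $\lambda(s)$ that meets $\Gamma_0\cup\Gamma_1$ only at $-2s$, and transversally. This can be done continuously along any compact arc without flexes.

The preimage of $P_0$ cuts $S$ into arcs. Let $I$ be one of them, lying over $[p,p^+]$, where $p^-,p,p^+,p^{++}$ are consecutive in $P_0$. Call $I$ \emph{good} if the arc $J=[p^-,p^{++}]$ of $\Gamma_0$ contains no flex, and no tangent at a point of $I$ contains an element of $\A\setminus P$. There are three real flexes, and a point lies on at most six tangents. So all but $o(n)$ arcs are good.

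If $I$ is good and the rotation is small, then $\lambda(I)$ is a path from the line $p$ to the line $p^+$ that meets no other line of $\A$. It therefore crosses a polygon with sides on $p$ and $p^+$. We claim that this polygon is not a triangle.

Lift $J$ to the sphere. The line $\lambda(s)$ crosses $J$ once, so its equation has opposite signs at $p^-$ and $p^{++}$. The same holds, weakly, for every point of the closed polygon. If the polygon were a triangle, the line of the dual plane joining $p$ and $p^+$ would be one of its vertices. But $J$ lies strictly between two consecutive points of $\frac13\Z/\Z$, so no three points of $J$ have sum $0$. Thus this line crosses $J$ exactly twice, and its equation has the same non-zero sign at $p^-$ and $p^{++}$. The claim follows.

So if $s$ is the common end of two good arcs, then $\lambda(s)$ lies on an unused segment of the line $p=-2s$. All but $o(n)$ lines $p\in P_0$ obtain an unused segment from each of their two preimages $s,s'$.

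If $P_1$ is empty, Lemma \ref{lem:unused} gives $\delta\geq n-o(n)$.

If $P_1$ is not empty, the two segments are distinct. Indeed, $\lambda(s)$ and $\lambda(s')$ lie just outside the two tangents from $p$ to the oval, and they cut the pencil at $p$ into two arcs. One arc contains the lines joining $p$ to $P_1$. The other contains the lines joining $p$ to the rest of $P_0$. Lemma \ref{lem:unused} and Step 5 now give
\[\delta\geq 2|P_0|-|P_1|/2-o(n)\geq 3n/4-o(n).\]
In both cases this contradicts $\delta\leq n/2$.
\end{proof}

\section{Two constructions -- Proof of Theorem \ref{thm:pseudo} and Proposition \ref{prop:sharp}}\label{sec:constr}

For $m\geq3$, consider the M\"obius band
\[\mathcal M_m=\big(\R\times[-1,m+1]\big)\big/\big((x,y)\sim(x+m,m-y)\big).\]
For $i\in\Z/m$, the straight segment from $(2i,0)$ to $(2i+m,m)$ closes up to a curve $W_i$, which we call a \emph{wire}. Two wires cross exactly once: $W_i$ meets $W_j$ at $(i+j,j-i)$ if $0<j-i<m$. The crossings are thus the integer points with $x\equiv y\pmod 2$ and $0<y<m$. This is the pattern formed by the lines supporting the sides of a regular $m$-gon. We add $m$ vertical arcs to it, in one of two ways.

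\smallskip
\emph{The doubling band} \cite{Har,Rou1,Bla}. Let $m$ be odd and take the verticals $x\in\frac12+\Z$. Each strip between two consecutive verticals contains $(m-1)/2$ crossings and $m-1$ triangles. At one end of the strip, the outer region is closed off by a single segment, which we call a \emph{cap}. Along the boundary of the band, every second region has a cap.

Now take an arrangement of $m+1$ pseudo-lines. As $m+1$ is even, its polygons can be coloured black and white so that each segment bounds one of each colour. Let $\ell$ be a pseudo-line with only simple vertices. Replace a neighbourhood of $\ell$ by the doubling band, in such a way that the caps close the black polygons. We obtain $2m$ pseudo-lines. The old black polygons keep their numbers of sides, there are $m(m-1)$ new black triangles, and the wires have only simple vertices.

\smallskip
\emph{The triangulated band.} For any $m$, take instead the verticals $x\in\Z$, which pass through all the crossings. Each strip again contains $m-1$ triangles, but now both its ends have a cap.

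\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
Let $t\geq2$, and put
\[s=\frac{4^t+2}{3},\qquad m=2^{2t-1}s=\frac{3s^2-2s}{2},\qquad r=\frac{s(s-1)}{2}.\]
Then $s$ is even, $3r\leq m$, and $n=2m+1$.

\medskip
1. Start with $s+1$ lines through a point $z$, and one more line. All polygons are triangles. Apply the doubling $2t-1$ times, first to the last line and then always to one of the latest wires. Each step doubles the number of pseudo-lines minus $2$.

We obtain an arrangement $\B$ of $m+2$ pseudo-lines, in which every black polygon is a triangle and $z$ is the only multiple vertex. It has $(m+2)(m+1)-(s^2-1)$ segments, and one third as many black triangles.

Let $\ell$ be a pseudo-line through $z$, and let $\mathcal S$ be the set of the other $s$. A neighbourhood of $\ell$ is a M\"obius band. It is crossed by $m+1$ arcs, which are pairwise disjoint except that the $s$ consecutive arcs of $\mathcal S$ cross each other. We delete $\ell$ and redraw this neighbourhood.

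\medskip
2. Take the triangulated band $\mathcal M_m$. The verticals $x=s,\dots,m$ will be the $m+1-s$ arcs not in $\mathcal S$. Let $c_1,\dots,c_r$ be the concatenation of the sequences
\[(1,2,\dots,s-1),\quad(s-2,\dots,1),\quad(2,\dots,s-2),\quad(s-3,\dots,2),\quad\dots\]
of lengths $s-1,s-2,\dots,1$. We have $|c_{i+1}-c_i|=1$. Apply the adjacent transpositions $(c_i,c_i+1)$, in this order, to $s$ objects in a row. Each sequence carries one object across all those not yet carried. So every pair of objects is exchanged exactly once.

The points $X_i=(c_i,3i-2)$ are crossings of wires, since $c_i\equiv i\pmod 2$ and $3r\leq m$. Draw the broken line $\gamma$ through
\[(\tfrac23,-1),\quad(\tfrac23,0),\quad X_1,\ \dots,\ X_r,\quad(c_r+\tfrac13,\,3r-1),\quad(c_r+\tfrac13,\,m+1).\]
It meets the verticals only at the $X_i$.

Consider the union of $\gamma$ and the verticals $x=1,\dots,s-1$. At $X_i$, two branches arrive from below, in places $c_i$ and $c_i+1$ from the left, and two branches leave upwards. Join them so that they cross. This splits the union into $s$ arcs, any two of which cross exactly once. Each of these arcs satisfies $|dx/dy|\leq1/3$, while the wires have slopes $\pm1$. So each arc crosses each wire exactly once.

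We use these $s$ arcs for $\mathcal S$. With the $m$ wires, we obtain an arrangement $\A$ of $2m+1=n$ pseudo-lines.

\medskip
3. Every black triangle of $\B$ other than the $s+1$ at $z$ gives a triangle of $\A$. Indeed, it is either unchanged, or its side on $\ell$ is replaced by a cap.

Before $\gamma$ is drawn, the band contains $m(m-1)$ triangles. Any triangle cut by $\gamma$ leaves at least one triangle. Moreover, $X_iX_{i+1}$ passes through exactly two triangles, each time joining a vertex to the midpoint of the opposite side. So it adds two triangles. Altogether,
\[p_3(\A)\geq\frac{(m+2)(m+1)-(s^2-1)}{3}-(s+1)+m(m-1)+2(r-1).\]
This gives $3p_3(\A)\geq4m^2+2s^2-6s-6$, that is, $\delta\leq s^2+4s+6$. Since $n=3s^2-2s+1$, we obtain $\delta\leq n/3+O(\sqrt n)$.
\end{proof}

\begin{remark}
The wires of this arrangement are dense, up to a negligible number. The term $O(h)$ in Proposition \ref{prop:dense} therefore cannot be removed.
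\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $m=14\cdot2^t$. The proof of \cite[Theorem 1.3]{BBL} gives a simple affine arrangement of $m+1$ lines with $(m+1)(m-1)/3$ bounded triangles. One of its lines is the axis $Y_0$. The others meet $Y_0$ at the abscissas $\tan(k\pi/m)$, $0<|k|<m/2$, and at two abscissas in $(-1/m,1/m)$, one on each side of $0$. Adding the line at infinity, we obtain a simple arrangement $\B$ of $m+2$ lines with $(m+2)(m+1)/3$ triangles.

We realise the doubling of $Y_0$ with exact tangents to a circle, in a variant of \cite[Proposition 3.1]{BBL}. Let $T_0$ be the line $x=1$. For $1\leq j\leq m$, let $T_j$ be the tangent to the unit circle at the angle $(2j-1)\pi/m$. Let $o=(\eta,0)$, with $\eta>0$ small. For a point $X\neq o$, define $\vartheta(X)$ modulo $\pi$ by requiring that the line $oX$ meets $T_0$ at $(1,\tan\vartheta(X))$.

Move $\B$ projectively so that the point of abscissa $a$ on $Y_0$ goes to $(1,a)$. Then apply a homology with axis $T_0$ and centre $o$ that brings all vertices off $T_0$ very close to $o$. Away from $o$, the $m+1$ lines of $\B\setminus\{Y_0\}$ now cut out $m+1$ sectors. Up to an arbitrarily small error, these are a narrow sector number $0$ around $\vartheta=0$, and, for $1\leq c\leq m$, a sector number $c$ formed by the rest of $(c-1)\pi/m<\vartheta<c\pi/m$.

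We have $\vartheta(T_0\cap T_j)=(j-\frac12)\pi/m$. For $1\leq i<j\leq m$, the point $T_i\cap T_j$ has homogeneous coordinates $[\cos\alpha:\sin\alpha:\cos\varphi]$, where $\alpha=(i+j-1)\pi/m$ and $\varphi=(j-i)\pi/m$. If $i+j=m+1$, then $\vartheta=0$. Otherwise
\[\cot\vartheta=\cot\alpha+\frac{\eta\,(\cos\alpha-\cos\varphi)}{(1-\eta)\sin\alpha},\qquad\text{with }\cos\alpha<\cos\varphi .\]
So $\vartheta$ is slightly larger than $\alpha$ if $i+j\leq m$, and slightly smaller than $\alpha-\pi$ if $i+j\geq m+2$.

In every case, $T_i\cap T_j$ lies in the sector number $i+j\bmod(m+1)$. Hence $T_0,\dots,T_m$ are the wires of a doubling band. Changing the sign of the ratio of the homology exchanges opposite angles at $o$. As $m+1$ is odd, we may therefore assume that the caps close the triangles of $\B$ along $Y_0$. We obtain $2m+2$ lines with $(2m+2)(2m+1)/3$ triangles.

Finally, add the line at infinity. It passes through the $m/2$ vertices $T_j\cap T_{j+m/2}$, $1\leq j\leq m/2$. At each of them, the two triangles of the band lie in the angles not containing $o$. So the new line splits each of these triangles into two. Any other triangle that it cuts leaves at least one triangle. We thus have $n=2m+3$ lines with at least $(2m+2)(2m+1)/3+m$ triangles. This gives $\delta\leq m+4=(n+5)/2$.
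\end{proof}

\end{document}
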